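\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\BB}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Bu}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathrm m}
\newcommand{\D}{\mathsf D}
\newcommand{\hG}{\widehat G}
\newcommand{\hS}{\widehat S}
\newcommand{\hZ}{\widehat Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dd}{\mathrm d}

\title{Multi-point fluctuations in all regions for exponential last passage percolation under upper-tail conditioning}
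\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We condition exponential last passage percolation on an upper large deviation at one point at distance of order $N$. We construct an explicit field, built from independent weights, that approximates the conditioned field within $O(\log N)$ at all sites of the quadrant simultaneously. From it we obtain the multi-point fluctuations in all three spatial regions and on their boundaries. This proves the fluctuation conjecture of Baik, Cordaro and Tripathi, including the Tracy--Widom limit in the region left open by Baik and Tripathi. We also show that the conditioned geodesic converges to a Brownian bridge, and we identify the limit at bounded distance from the conditioning point. The proof is probabilistic and starts from an exact change of measure.
\end{abstract}

\section{Introduction and main results}

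\subsection{Background}

When a growth model in the Kardar--Parisi--Zhang (KPZ) class is conditioned to be unusually high at one point, the excess is produced along a thin channel, and the rest of the field rearranges itself around that channel. Johansson \cite{Joh} computed the cost of such an event for exponential last passage percolation (LPP). The macroscopic picture is described by large deviation principles such as those of \cite{Var,DDV}.

Several fluctuation results are known for the conditioned KPZ fixed point. Limits near the channel, near the conditioning point, at later times, and at the edge of the affected region were found in \cite{LW}, \cite{LZ}, \cite{NZ} and \cite{LLY}, respectively. The conditioned geodesic has transversal exponent $1/2$ in exponential LPP \cite{BG}, and it converges to a Brownian bridge in the directed landscape \cite{GHZ}.

For exponential LPP, Baik, Cordaro and Tripathi \cite[Conjecture 1.6]{BCT} predicted the fluctuations in each of three regions. They proved a multi-point limit near the diagonal and, in part of the second region, a limit for two points on the same side of the diagonal. Baik and Tripathi \cite{BT} obtained the one-point limits in the first two regions and on the boundaries, and left the third region open. Dadlani and Sun \cite{DS} treated the line-to-point model near the diagonal. These three papers analyze contour integral formulas. We prove the whole conjecture, in multi-point form, by a coupling argument.

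\subsection{Exponential LPP}

Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\R_+=(0,\infty)$. We write $e_1,e_2$ for the unit vectors, $\one=e_1+e_2$ and $|v|=|v_1|+|v_2|$. The relations $u\le v$ and $u<v$ refer to both coordinates. Paths take steps $e_1$ or $e_2$, and the weight of a path includes both endpoints.

Let $(\omega_v)_{v\in\N^2}$ be independent exponential variables of rate $1$, with law $\PP$. Let $\LL(u\to v)$ be the largest weight of a path from $u$ to $v$, and put $\LL(v)=\LL(\one\to v)$ and $\LL(0)=0$. Real arguments are rounded up. The limit shape is $g(v)=(\sqrt{v_1}+\sqrt{v_2})^2$. For $\rho\in(0,1)$, the linear function
\[
\lambda_\rho(v)=\frac{v_1}{1-\rho}+\frac{v_2}{\rho}
\]
dominates $g$, with equality exactly in the direction $d_\rho=((1-\rho)^2,\rho^2)$.

Fix $a,b>0$ and $\ell>g(a,b)$, and set
\[
p=(\lceil aN\rceil,\lceil bN\rceil),\qquad T=\ell N,\qquad \Lambda=\{v:\one\le v\le p\}.
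\]
Throughout, $\PP_N$ is $\PP$ conditioned either on $\LL(p)>T$ or on $\LL(p)=T$. The latter means the weak limit of conditioning on $|\LL(p)-T|<\epsilon$. All results hold for both choices. With $\D=\ell^2-2(a+b)\ell+(a-b)^2$, define
\[
\alpha=\frac{\ell+a-b-\sqrt\D}{2\ell},\quad
\beta=\frac{\ell-a+b-\sqrt\D}{2\ell},\quad
\theta=1-\alpha-\beta=\frac{\sqrt \D}{\ell},\quad
\m=\frac{(1-\alpha)(1-\beta)}{\alpha\beta}.
\]
Then $\alpha,\beta,\theta>0$, $a=\ell\alpha(1-\beta)$ and $b=\ell\beta(1-\alpha)$. The functions $\lambda_+=\lambda_\beta$ and $\lambda_-=\lambda_{1-\alpha}$ satisfy
\begin{equation}\label{eq:lam}
\lambda_\pm(a,b)=\ell,\qquad (\lambda_--\lambda_+)(ax,by)=\sqrt\D\,(x-y).
\end{equation}
We also need
\[
\mu_+=\frac{\beta^2}{(1-\beta)^2}=\frac b{\m a},\qquad
\mu_-=\frac{\alpha^2}{(1-\alpha)^2}=\frac a{\m b},\qquad
\sigma_+^2=\frac{b(\m-1)}{\m\beta^2},\qquad
\sigma_-^2=\frac{a(\m-1)}{\m\alpha^2}.
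\]
The constants $\m$ and $\sigma_\pm$, and the following regions, are those of \cite{BT}.

\begin{definition}[Regions]
In $\R_+^2$, let $U_1=\{x,y>1,\ \m^{-1}<\frac{y-1}{x-1}<\m\}$ and $U_3=\{y<x/\m\}\cup\{y>\m x\}$. Let $U_2$ be the complement of $\overline U_1\cup\overline U_3\cup\{x=y\}$. The superscripts $<$ and $>$ select the parts with $y<x$ and $y>x$. Set
\[
h(x,y)=\begin{cases}
\ell+g(a(x-1),b(y-1))&\text{on }\overline U_1,\\
\min_\pm\lambda_\pm(ax,by)&\text{on }\overline U_2,\\
g(ax,by)&\text{on }\overline U_3.
\end{cases}
\]
We say that a site $v$ lies in a subset of $\R_+^2$ when $(x,y)=(v_1/(aN),v_2/(bN))$ does.
\end{definition}

\subsection{Main results}

The approximating field is made from two LPP models that share their bulk weights. Each has heavier weights on one axis.

\begin{definition}[Comparison field]\label{def:H}
Let $(\xi_v)_{v\in\N_0^2\setminus\{0\}}$ be independent exponential variables, of rate $1$ on $\N^2$, rate $\beta$ on the vertical axis and rate $\alpha$ on the horizontal axis. Call their law $\Q$. Write $L(u\to v)$ and $L(v)=L(\one\to v)$ for passage times in the bulk weights $(\xi_v)_{v\in\N^2}$. Let $G_+(v)$ and $G_-(v)$ be the largest $\xi$-weights of paths to $v$ from $e_2$ and from $e_1$, respectively, with value $-\infty$ if there is no path. Put
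\[
J_+(v)=\max\{v_2-\mu_+v_1,0\},\quad J_-(v)=\max\{v_1-\mu_-v_2,0\},\quad
k_\pm=\lfloor J_\pm(p)-N^{3/4}\rfloor,\quad \delta_\pm=\frac{G_\pm(p)-T}{k_\pm}.
\]
Define $\hG_\pm$ like $G_\pm$, after subtracting $\delta_+$ from each of the first $k_+$ weights on the vertical axis and $\delta_-$ from each of the first $k_-$ weights on the horizontal axis. Finally, with $H=-\infty$ off $\N^2$, set
\[
H(v)=\begin{cases}\min\{\hG_+(v),\hG_-(v)\}&\text{for }v\in\Lambda,\\
\xi_v+\max\{H(v-e_1),H(v-e_2)\}&\text{for }v\in\N^2\setminus\Lambda.\end{cases}
\]
\end{definition}

We write ``w.h.p.'' for ``with probability tending to one as $N\to\infty$''.

\begin{thm}[Approximation of the conditioned field]\label{thm:couple}
There are a constant $C=C(a,b,\ell)$ and couplings of $\omega\sim\PP_N$ with $\xi\sim\Q$ such that, w.h.p.,
\[
\sup_{v\in\N^2}|\LL(v)-H(v)|\le C\log N .
\]
\end{thm}

The remaining theorems concern the law $\PP_N$. We begin with the scale $N^{1/2}$.

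\begin{thm}[Gaussian fluctuations]\label{thm:gauss}
Let $\BB_+$ and $\BB_-$ be independent standard Brownian bridges. The following limits hold jointly in distribution, for uniform convergence on compact sets.
\begin{enumerate}[(a)]
\item On $\R_+^2\setminus\{(t,t):t\le1\}$,
\[
\frac{\LL(axN,byN)-h(x,y)N}{N^{1/2}}\to
\begin{cases}\sigma_+\BB_+\big(\frac{\m y-x}{\m-1}\big)&\text{on }U_2^<,\\[2pt]
\sigma_-\BB_-\big(\frac{\m x-y}{\m-1}\big)&\text{on }U_2^>,\\
0&\text{elsewhere.}\end{cases}
\]
\item For $(z,t)\in\R^2\times(0,1)$,
\[
\frac{\LL(tN(a,b)+N^{1/2}z)-t\ell N}{N^{1/2}}\to\min_\pm\{\lambda_\pm(z)+\sigma_\pm\BB_\pm(t)\}.
\]
\item For $t\in[0,1]$, let $\pi(t)=(aNx(t),bNy(t))$ be the first site with $|\pi(t)|\ge t|p|$ on the geodesic from $\one$ to $p$. Then
\[
\frac{\LL(\pi(t))-\lambda_\pm(\pi(t))}{N^{1/2}}\to\sigma_\pm\BB_\pm(t),\qquad
N^{1/2}(x(t)-y(t))\to\frac{\sigma_+\BB_+(t)-\sigma_-\BB_-(t)}{\sqrt\D}.
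\]
\end{enumerate}
\end{thm}

Part (b) is a functional version of \cite[Theorem 1.4]{BCT}. Together, (a) and (b) prove \cite[Conjecture 1.6(b)]{BCT}. This includes the predictions that the two sides of the diagonal are independent and that they are governed by the same bridges as the diagonal. Part (c) is the LPP counterpart of the geodesic limit in \cite{GHZ}.

We turn to the scale $N^{1/3}$. Let $\mathfrak L$ be the directed landscape \cite{DOV}. Let $\mathsf B$ be an independent two-sided Brownian motion with $\operatorname{Var}\mathsf B(z)=2|z|$. For a closed interval $I\ni0$, put
\[
\fh_I(s,t)=\sup_{z\in I}\{\mathsf B(z)+\mathfrak L(z,0;s,t)\},\qquad s\in\R,\ t>0.
\]
This is the KPZ fixed point \cite{MQR} with narrow wedge, half-Brownian or Brownian initial data, according as $I$ is a point, a half-line or $\R$. With $\chi=\rho(1-\rho)$, let $P_\rho(s,t)$ be the site obtained by rounding
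\[
tNd_\rho+2s\chi^{1/3}N^{2/3}(1-\rho,-\rho).
\]

\begin{thm}[KPZ fluctuations]\label{thm:kpz}
\begin{enumerate}[(a)]
\item In the coupling of Theorem~\ref{thm:couple} there is a constant $C'$ such that, for any compact sets $K_1\subset U_1$ and $K_3\subset U_3$, w.h.p.,
\[
\max_{v\text{ in }K_3}|\LL(v)-L(v)|\le C'\log N,\qquad
\max_{v\text{ in }K_1}|\LL(v)-T-L(p\to v)|\le C'\log N .
\]
\item In each case of the table below, in the sense of finite-dimensional distributions,
\[
\chi^{1/3}N^{-1/3}\big[\LL(q+P_\rho(s,t))-\LL(q)-tN\big]\to\fh_I(s,t).
\]
\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Regime}&$q$&$\rho$&$I$\\\hline
$U_1$&$p$&$\beta<\rho<1-\alpha$&$\{0\}$\\\hline
Boundary $U_1/U_2^<$&$p$&$\beta$&$[0,\infty)$\\\hline
$U_2^<$&$(\lceil axN\rceil,\lceil byN\rceil)$ with $(x,y)\in U_2^<$&$\beta$&$\R$\\\hline
Boundary $U_2^</U_3^<$&$0$&$\beta$&$(-\infty,0]$\\\hline
$U_3^<$&$0$&$\rho<\beta$&$\{0\}$\\\hline
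\end{tabular}
\end{center}
The regimes above the diagonal are obtained by exchanging the coordinates.
\end{enumerate}
\end{thm}

In particular, Johansson's theorem \cite{Joh} and part (a) give, for every $(x,y)\in U_3$,
\[
\lim_{N\to\infty}\PP_N\left(\frac{\LL(axN,byN)-g(ax,by)N}{(abxy)^{-1/6}(\sqrt{ax}+\sqrt{by})^{4/3}N^{1/3}}\le r\right)=F_{\mathrm{GUE}}(r).
\]
This is the case left open in \cite{BT}. Theorem~\ref{thm:kpz} proves parts (a) and (c) of \cite[Conjecture 1.6]{BCT}, as well as the extension to the KPZ fixed point anticipated there. The one-point laws in the two boundary cases are the BBP laws found in \cite{BT}. The fourth row of the table is the LPP counterpart of the main theorem of \cite{LLY}.

Finally, we look at bounded distance from $p$. Let $X=\max\{G_+,G_-\}$ under $\Q$, with $X(0)=0$. Define a field $\mathcal U$ on $\Z^2$ by $\mathcal U(v)=-X(-v)$ for $v\le0$, and otherwise by
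\[
\mathcal U(v)=\sup\{\mathcal U(w)+L'(w'\to v):\ w\le0,\ w'\in\{w+e_1,w+e_2\},\ w'\not\le0,\ w'\le v\}.
\]
Here $L'$ is the passage time in an independent environment of rate-one exponential weights on $\Z^2$.

\begin{thm}[Limit near the conditioning point]\label{thm:local}
The field $(\LL(p+v)-\LL(p))_{v\in\Z^2}$ converges to $\mathcal U$ in the sense of finite-dimensional distributions.
\end{thm}

The corresponding limit for the KPZ fixed point is the upper tail field of \cite{LZ}. An analysis of this regime for LPP was announced in \cite{BCT,BT}. All our results take $\ell$ fixed, and we make no claim when $\ell$ approaches $g(a,b)$ with $N$.

\subsection{Tandem queues}

The variable $\LL(i,j)$ is also the time at which customer $j$ leaves station $i$ in a series of exponential queues. In that language, Theorem~\ref{thm:kpz}(a) compares whole families of departure times, up to an error $O(\log N)$. In $U_3$ they behave as if the late departure had not occurred. In $U_1$ they behave as if the downstream network had been restarted empty at time $T$.

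\subsection{Method of proof and outline of the paper}

The field $X=\max\{G_+,G_-\}$ has a shock along the diagonal. We show that an exponential tilt of $\Q$ makes the dual weights of $X$ exactly independent and exponential. Under this tilt, the conditioning is carried by an event of $\Q$-probability of order $1/N$. The passage times of the dual weights equal $\min\{G_+,G_-\}$ minus a defect with exponential tails. The conditioning therefore amounts to pinning $G_+(p)$ and $G_-(p)$ near $T$, which turns the two boundary walks into bridges.

Dual weights, and their role in time reversal, come from Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}. Our change of measure is a functional form of the moment generating function identity of Rains \cite{Rains}, which Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} used for tail estimates. That upper tails are produced by reversed shocks is familiar from the Jensen--Varadhan theory \cite{Var}. We also use the competition interface of \cite{FP}, and comparison with stationary increments as in \cite{CP}. No result of \cite{BCT} or \cite{BT} is needed.

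Section~\ref{sec:known} lists the inputs, and Section~\ref{sec:exact} proves the exact formulas. Section~\ref{sec:est} contains estimates for the comparison field. Theorem~\ref{thm:couple} is proved in Section~\ref{sec:cond}, Theorem~\ref{thm:gauss} in Section~\ref{sec:gauss}, Theorem~\ref{thm:kpz} in Sections~\ref{sec:U13} and~\ref{sec:U2}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}.

\section{Known results for exponential LPP}\label{sec:known}

We write $O_P(c_N)$ for a sequence that is tight after division by $c_N$. An event is \emph{overwhelming} if its complement has probability $O(N^{-n})$ for every $n$. Each statement with the sign $+$ has a version with the sign $-$, obtained by exchanging the coordinates, $a$ with $b$, and $\alpha$ with $\beta$. By \emph{path crossing} we mean exchanging the tails of two paths at a common site.

Given nonnegative weights on $\N^2$ and on both axes, and weight $0$ at the origin, the \emph{two-sided field} is the last passage time from the origin. Induction on the LPP recursion gives the \emph{comparison principle}: lowering weights on the horizontal axis, or raising weights on the vertical axis, lowers all horizontal increments of this field and raises all vertical increments. The \emph{dual weights} of a field $F$ are
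\[
\check F(v)=\min\{F(v-e_1),F(v-e_2)\}-F(v-\one).
\]
We use five known facts. In (F1)--(F4), the bulk weights are independent exponentials of rate $1$, extended to $\Z^2$ when needed.

\begin{enumerate}[(F1)]
\item \emph{Tail bounds} \cite{LR}. For $\eta>0$ there are $C,c>0$ such that $|L(v)-g(v)|\ge r|v|^{1/3}$ has probability at most $Ce^{-cr}$, for all $r\ge1$ and all $v$ with $\eta\le v_2/v_1\le1/\eta$.

\item \emph{The stationary model} \cite{BCS,Sep}. Give the horizontal axis rate $1-\rho$ and the vertical axis rate $\rho$, and let $\bar G$ be the two-sided field. Along any down/right path its increments are independent exponentials, of rate $1-\rho$ on horizontal edges and rate $\rho$ on vertical edges. Hence $\bar G(q+\cdot)-\bar G(q)$ has the law of $\bar G$. The dual weights of $\bar G$ are independent exponentials of rate $1$. The geodesic to $P_\rho(s,t)$ leaves the axes at distance $O_P(N^{2/3})$ from the origin. Its first step is vertical with probability tending to one as $N\to\infty$ and then $s\to-\infty$, and likewise horizontal as $s\to+\infty$.

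\item \emph{Busemann functions} \cite{GRS1,GRS2,Sep}. Fix $\rho$. Almost surely, for all $u,u'$ and all sequences $z_n\to\infty$ with asymptotic direction $d_\rho$, the limit $\Bu^\rho(u,u')=\lim_n[L(u\to z_n)-L(u'\to z_n)]$ exists and does not depend on the sequence. It is additive. Along a down/right path, its values on edges are distributed like the increments in (F2). For $u\le w$ we have $\Bu^\rho(u,w)\ge L(u\to w)-\xi_w$, with equality for all $w$ on an infinite path $\gamma^\rho_u$ that starts at $u$ and has asymptotic direction $d_\rho$.

\item \emph{Scaling limit} \cite[Theorem 1.7 and the remarks after it]{DV}. In distribution, uniformly on compact subsets of $\{t'<t\}$,
\[
\chi^{1/3}N^{-1/3}\big[L(P_\rho(z,t')\to P_\rho(s,t))-(t-t')N\big]\to\mathfrak L(z,t';s,t).
\]

\item \emph{Greene's theorem and the local rule for RSK} \cite[Section 4.1]{Kra}. Let $F$ be the two-sided field of nonnegative weights $\xi$. For $v\in\N^2$, let $W(v)$ be the largest total weight of two disjoint paths, one from $e_2$ to $v-e_1$ and one from $e_1$ to $v-e_2$. Then $\xi_v+W(v)-F(v)$ is the last passage time from $\one$ to $v$ in the weights $\check F$. (This quantity is the second row of the RSK shape. The statement passes from integer to real weights by scaling and continuity.)
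\end{enumerate}

Write $\bar G=\max\{\bar G^\uparrow,\bar G^\rightarrow\}$ according to the first step of the path. We record a standard consequence of (F2) and (F4).

\begin{lem}\label{lem:stat}
Let $v=P_\rho(s,t)$ and fix a site $u$. Center $L(u\to v)$, $\bar G^\uparrow(v)$ and $\bar G^\rightarrow(v)$ by $tN$, and multiply them by $\chi^{1/3}N^{-1/3}$. They converge to $\fh_{\{0\}}$, $\fh_{(-\infty,0]}$ and $\fh_{[0,\infty)}$, jointly over finitely many $(s,t)$ and $u$. The geodesics for $\bar G^\uparrow(v)$ and $\bar G^\rightarrow(v)$ leave the axes at distance $O_P(N^{2/3})$.
\end{lem}

\begin{proof}
By path crossing, the exit height for $\bar G^\uparrow$ at $P_\rho(s,t)$ is at most that at $P_\rho(s',t)$ when $s'<s$. For very negative $s'$, the latter is the exit height for $\bar G$ with probability close to one. Thus (F2) gives the last assertion for $\bar G^\uparrow$, and $\bar G^\rightarrow$ is symmetric.

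For $z\le0$ and $j=2\rho(1-\rho)^{-1}\chi^{1/3}|z|N^{2/3}$, the site $(1,j)$ is $P_\rho(z,j/(\rho N))+O(1)$. The sum of the first $j$ vertical weights has mean $j/\rho$, and after rescaling it has variance $2|z|$. So (F4) and Donsker's theorem give the limit when $z$ is restricted to a bounded set. The same holds on the horizontal axis with $z\ge0$. The exit bound removes the restriction.
\end{proof}

\section{Exact formulas}\label{sec:exact}

The field $X=\max\{G_+,G_-\}$ is the two-sided field of $\xi$.

\begin{prop}[Change of measure]\label{prop:tilt}
For every measurable $F\ge0$ on $\R_+^\Lambda$,
\[
\E_\PP\big[F(\omega|_\Lambda)\big]=\Big(\frac{1-\beta}{\alpha}\Big)^{p_1}\Big(\frac{1-\alpha}{\beta}\Big)^{p_2}\,\E_\Q\big[e^{-\theta X(p)}F(\check X|_\Lambda)\big].
\]
\end{prop}

\begin{proof}
Work in the rectangle $\{0\le v\le p\}$. Each $\xi_v$ is $X(v)$ minus the maximum of $X$ over the predecessors of $v$. So $\xi\mapsto X$ is a volume-preserving bijection from the positive orthant onto the strictly increasing arrays with $X(0)=0$.

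The array $Y=X(p)-X$ is a unimodular linear image of $X$. Subtracting from $Y(u)$ the maximum of $Y$ over the successors of $u$ produces the weights $\check X|_\Lambda$, the $p_1$ increments $I_i$ of $X$ along the top side, and the $p_2$ increments $I_j'$ along the right side. Hence $\xi\mapsto(\check X,I,I')$ is a volume-preserving bijection between positive orthants.

Summing $\xi_v-\check X(v)=X(v)-X(v-e_1)-X(v-e_2)+X(v-\one)$ over $\Lambda$ gives
\[
\sum_\Lambda\xi_v=\sum_\Lambda\check X(v)+X(p)-X(p_1,0)-X(0,p_2).
\]
Also $\sum I_i=X(p)-X(0,p_2)$ and $\sum I'_j=X(p)-X(p_1,0)$. The density of $\Q$, which is $\alpha^{p_1}\beta^{p_2}\exp(-\sum_\Lambda\xi_v-\alpha X(p_1,0)-\beta X(0,p_2))$, therefore equals
\[
\alpha^{p_1}\beta^{p_2}\exp\Big(-\sum_\Lambda\check X(v)-(1-\beta)\sum_i I_i-(1-\alpha)\sum_j I_j'+\theta X(p)\Big).
\]
Multiply by $e^{-\theta X(p)}F$ and integrate out $I$ and $I'$.
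\end{proof}

Let $\mathcal G$ be the $\sigma$-field generated by all the weights except $\xi_{e_1}$ and $\xi_{e_2}$. Define the \emph{defect}
\[
V(v)=G_+(v)+G_-(v)-\xi_v-W(v)\ge0 .
\]
It is $\mathcal G$-measurable, because $\xi_{e_1}$ and $\xi_{e_2}$ cancel. By (F5), the passage times of the weights $\omega=\check X$ are
\begin{equation}\label{eq:min}
\LL(v)=\min\{G_+(v),G_-(v)\}-V(v).
\end{equation}
By path crossing, $\Delta=G_+-G_-$ is nonincreasing in $v_1$ and nondecreasing in $v_2$. This holds for arbitrary real boundary weights, so it also holds for $\hG_+-\hG_-$.

\begin{lem}\label{lem:tail}
There are $C,c>0$ such that $\Q(V(v)>r)\le Ce^{-cr}$ for all $v\in\N^2$ and $r>0$.
\end{lem}

\begin{proof}
Let $u\in\N^2$ be the leftmost site in the row of $v$ with $\Delta(u)=\Delta(v)$, and let $u'=u-e_1$. Then $\Delta(u')>\Delta(u)$, where $\Delta=+\infty$ on the vertical axis. A $G_+$-geodesic to $u'$ and a $G_-$-geodesic to $u$ are disjoint, since otherwise path crossing would give $\Delta(u')\le\Delta(u)$. In particular, the second one enters $u$ from below.

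Extend the first path horizontally to $v-e_1$. Remove $u$ from the second path and extend it horizontally to $v-e_2$. The paths remain disjoint, so $W(v)\ge G_+(u')+G_-(u)-\xi_u$. Since $G_-(v)-G_-(u)=G_+(v)-G_+(u)$ and $\xi_u\le G_+(u)-G_+(u')$, we obtain
\begin{equation}\label{eq:Vbound}
V(v)\le2\,[G_+(v)-G_+(u')].
\end{equation}

Above the horizontal axis, $G_+$ is the two-sided field with zero weights on that axis. By the comparison principle and (F2), its increments along a row are bounded above by independent exponentials of rate $1-\beta$. In the same way, those of $G_-$ are bounded below by independent exponentials of rate $\alpha$. Since $\alpha<1-\beta$, Cram\'er's bound applied to each sum shows that $\Delta(v-ne_1)=\Delta(v)$ has probability at most $2e^{-cn}$. Outside this event, the bracket in \eqref{eq:Vbound} is at most a sum of $n$ independent exponentials of rate $1-\beta$. Take $n$ to be a small multiple of $r$.
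\end{proof}

\section{Estimates for the comparison field}\label{sec:est}

Let $S_+(j)$ be the sum of the first $j$ weights on the vertical axis, and put $\hS_+(j)=S_+(j)-\delta_+\min\{j,k_+\}$. Thus, for $v\in\N^2$,
\begin{equation}\label{eq:var}
G_+(v)=\max_{1\le j\le v_2}\{S_+(j)+L((1,j)\to v)\},
\end{equation}
and likewise with hats. Set $Z_+(j)=S_+(j)-j/\beta$ and $\hZ_+(j)=\hS_+(j)-j/\beta$, interpolated linearly. Let $h_+(v)=\lambda_+(v)$ if $v_2\ge\mu_+v_1$, and $h_+(v)=g(v)$ otherwise.

Fix a large $A$ and a small $\eta$, and put $g_\eta(w)=g(\max\{w_1,\eta w_2\},\max\{w_2,\eta w_1\})$. Let $\mathcal A$ be the event that the following hold for all $u\le v$ in $[1,AN]^2$ and all $j,j'\in[0,AN]$:
\begin{enumerate}[(i)]
\item $L(u\to v)\le g_\eta(v-u)+N^{2/5}$;
\item $L(u\to v)\ge g(v-u)-N^{2/5}$ if the slope of $v-u$ is in $[\eta,1/\eta]$;
\item $|Z_\pm(j)-Z_\pm(j')|\le N^{1/50}|j-j'|^{1/2}$.
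\end{enumerate}
This event is overwhelming under $\Q$. This follows from (F1), applied after enlarging thin rectangles, together with Bernstein's inequality and a union bound. We take $A$ large and $\eta$ small enough for the compact sets under discussion, and $N$ large.

\begin{lem}\label{lem:loc}
Fix $\epsilon>0$. On $\mathcal A$, uniformly in $v\in[1,AN]^2$ with $v_2\ge\epsilon v_1$,
\begin{equation}\label{eq:approx}
G_+(v)=h_+(v)+Z_+(J_+(v))+O(N^{2/5}),
\end{equation}
and every term in \eqref{eq:var} with $|j-J_+(v)|\ge\frac13N^{3/4}$ is at most $G_+(v)-cN^{1/2}$. Both statements also hold with hats on $G$, $S$ and $Z$. Moreover, $\delta_\pm=O(N^{-0.48})$ and $\hG_\pm(p)=T$.
\end{lem}

\begin{proof}
Write $J=J_+(v)$ and
\[
\psi(j)=\frac j\beta+g(v_1,v_2-j)=\lambda_+(v)-\frac{1-\beta}{\beta}\big(\sqrt{v_2-j}-\sqrt{\mu_+v_1}\big)^2 .
\]
On $[0,v_2]$ the maximum is $\psi(J)=h_+(v)$, and
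\[
\psi(J)-\psi(j)\ge\frac{1-\beta}\beta\big(\sqrt{v_2-j}-\sqrt{v_2-J}\big)^2\ge\frac{c(j-J)^2}N .
\]
The slope of $(v_1,v_2-J)$ lies between $\min\{\epsilon,\mu_+\}$ and $\mu_+$. If the slope of $w=(v_1,v_2-j)$ is outside $[\eta,1/\eta]$, the gap $\psi(J)-\psi(j)$ is therefore at least $c(\epsilon)|w|$, while $g_\eta(w)-g(w)\le3\sqrt\eta\,|w|$. For small $\eta$, replacing $g$ by $g_\eta$ thus at most halves the gap. By (i) and (iii), the $j$th term in \eqref{eq:var} is at most
\[
h_+(v)+Z_+(J)-\frac{c(j-J)^2}{2N}+N^{1/50}|j-J|^{1/2}+O(N^{2/5}).
\]
The two middle terms sum to at most $O(N^{0.36})$, and to at most $-c'N^{1/2}$ when $|j-J|\ge\frac13N^{3/4}$. By (ii), the term with $j$ closest to $J$ is at least $h_+(v)+Z_+(J)-O(N^{2/5})$. This proves the first two statements.

Since $h_+(p)=T+O(1)$, we get
\begin{equation}\label{eq:delta}
k_+\delta_+=Z_+(J_+(p))+O(N^{2/5})=O(N^{0.52}).
\end{equation}
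So $\hZ_+$ satisfies (iii) up to a constant factor, and the argument applies with hats. At $v=p$ both maximizers exceed $k_+$, so $\hG_+(p)=G_+(p)-k_+\delta_+=T$.
\end{proof}

From now on, $\bar G$ is the stationary model with $\rho=\beta$ that has the same bulk and vertical weights as $G_+$. Thus $\bar G^\uparrow=G_+$. The proof of \eqref{eq:approx} works for any boundary rate. Applied to $\bar G^\rightarrow$, it gives $\bar G^\rightarrow(v)=g(v)+O(N^{2/5})$ on compact subsets of $\{y>x/\m\}$, where $g(v)\le\lambda_+(v)-cN$. Hence, with overwhelming probability,
\begin{equation}\label{eq:bar}
\bar G=G_+\quad\text{on any given compact subset of }\{(x,y)\in\R_+^2:y>x/\m\}.
\end{equation}

For $v_1>p_1$ and $v_2\ge p_2$, define
\[
H_+(v)=\max_{1\le j\le p_2}\{\hG_+(p_1,j)+L((p_1+1,j)\to v)\},
\]
and define $H_-$ symmetrically. Thus $H_+(v)$ is $\hG_+(v)$ restricted to paths that cross the right side of $\Lambda$.

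\begin{lem}\label{lem:H}
The following hold on $\mathcal A$.
\begin{enumerate}[(a)]
\item $H\le\min\{\hG_+,\hG_-\}$ on $\N^2$, and $H(v)=\max\{H_+(v),H_-(v)\}$ for $v>p$.
\item $H=\hG_+$ on any given compact subset of $\{y<x\}\setminus\overline U_1$.
\item For $0\le j<p_2$ we have $T-\hG_+(p-je_2)\ge\Sigma_j-|\delta_+|j$, where $\Sigma_j=\bar G(p)-\bar G(p-je_2)$ is a random walk with exponential steps of rate $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The inequality holds on $\Lambda$ and is preserved by the recursion. The difference $\hG_+-\hG_-$ is monotone and vanishes at $p$. So $H=\hG_+$ on the right side of $\Lambda$, and $H=\hG_-$ on its top side. The formula follows by iterating the recursion. In the same way, $H=\hG_+$ on $\{v_1\ge p_1,\ v_2\le p_2\}$.

(b) For $v\in\Lambda$, Lemma~\ref{lem:loc} applies to both signs, and $h_+(v)\le\lambda_+(v)\le\lambda_-(v)-cN=h_-(v)-cN$. It remains to treat $v>p$. Then $J_+(v)\le J_+(p)-cN$, so a $\hG_+$-geodesic to $v$ leaves the axis below $J_+(p)-cN/2$. Geodesics to the sites $(i,p_2)$ with $1\le i\le p_1$ leave the axis above $J_+(p)-N^{3/4}$. The geodesic to $v$ therefore avoids these sites, and so $\hG_+(v)=H_+(v)\le H(v)$.

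(c) A $\hG_+$-geodesic to $p-je_2$ leaves the axis at height at least $k_+-j$. This is trivial if $j\ge k_+$, and it follows from Lemma~\ref{lem:loc} otherwise. Hence $\hG_+(p-je_2)\le G_+(p-je_2)-k_+\delta_++|\delta_+|j$. Now use $T=G_+(p)-k_+\delta_+$, and the comparison principle, by which the vertical increments of $G_+$ dominate those of $\bar G$.
\end{proof}

\section{The conditioning event}\label{sec:cond}

\subsection{The defect at the conditioning point}

Realize the bulk weights, for all $N$, as translates of one i.i.d.\ family on $\Z^2$, in such a way that $\xi_{p+u}$ does not depend on $N$. The boundary weights are independent of this family.

\begin{lem}\label{lem:Vinf}
Under $\Q$, $V(p)$ converges in probability to a finite function $V_\infty$ of this family.
\end{lem}

\begin{proof}
Fix $K$ and let $\Gamma_K=\{u\le p:|p-u|=K\}$. For $u\in\Gamma_K$, put $\Phi_\pm(u)=G_\pm(p)-G_\pm(u)$. By Lemma~\ref{lem:loc}, w.h.p.\ $\Phi_+(u)$ lies between the minimum and the maximum of
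\[
L((1,j)\to p)-L((1,j)\to u)\quad\text{over }|j-J_+(p)|\le N^{3/4}.
\]
For these $j$, the vector $p-(1,j)$ has asymptotic direction $d_\beta$. By (F3) for the rotated lattice, $\Phi_+(u)$ converges in probability to a Busemann increment $\Phi_+^\infty(u)$ with mean $\lambda_+(p-u)$. The same holds with the sign $-$.

Define $V^K\le V(p)$ like $V(p)$, but require the two paths to be disjoint only within distance $K$ of $p$. Splitting the paths at $\Gamma_K$ shows that $V^K$ is a fixed continuous function of the $\Phi_\pm(u)$ and of the weights within distance $K$ of $p$. So $V^K$ converges in probability to a function of the bulk family.

Suppose that $V^K\ne V(p)$. Then an optimal pair for $V^K$ has a common site $w$ with $|p-w|>K$. Extended to $p$, its two paths have weights at least $G_+(p)-V(p)$ and $G_-(p)-V(p)$. Replace both tails after $w$ by a geodesic from $w$ to $p$, and let $u$ be the site of that geodesic in $\Gamma_K$. This shows that
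\begin{equation}\label{eq:both}
\max\{\Phi_+(u),\Phi_-(u)\}-L(u\to p)\le V(p).
\end{equation}
As $K\to\infty$, the law of large numbers along down/right paths gives $\Phi^\infty_\pm(u)=\lambda_\pm(p-u)+o(K)$, and (F1) gives $L(u\to p)\le g(p-u)+o(K)$. Both hold in probability, uniformly on $\Gamma_K$. Since $\lambda_+$ and $\lambda_-$ touch $g$ in different directions, $\max\{\lambda_+,\lambda_-\}-g\ge cK$ at every $p-u$ with $u\in\Gamma_K$. As $V(p)$ is tight by Lemma~\ref{lem:tail}, \eqref{eq:both} implies
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\Q(V^K\ne V(p))=0 .
\]
Hence $V(p)$ is Cauchy in probability, and its limit is a function of the bulk family.
\end{proof}

\subsection{The conditioned law of $\xi$}

Restrict $\xi$ to $\{0\le v\le p\}$, put $\omega=\check X$ on $\Lambda$, and write $V=V(p)$. Let $\Q_N$ be obtained by tilting $\Q$ by $e^{-\theta X(p)}$ and then conditioning on $\LL(p)>T$ or on $\LL(p)=T$. By Proposition~\ref{prop:tilt}, if $\xi\sim\Q_N$ then $\omega$ has the law of $\PP_N$ on $\Lambda$.

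Put $\zeta_\pm=G_\pm(p)-V-T$. By \eqref{eq:min},
\begin{equation}\label{eq:zeta}
\LL(p)=T+\min\{\zeta_+,\zeta_-\},\qquad X(p)=T+V+\max\{\zeta_+,\zeta_-\}.
\end{equation}
Let $\nu$ be the finite measure with density $e^{-\theta\max\{\zeta_+,\zeta_-\}}$. The density is taken with respect to area on $[0,\infty)^2$ for the first conditioning, and with respect to length on the boundary of $[0,\infty)^2$ for the second. Both $V$ and $G_\pm(p)-S_\pm(1)$ are $\mathcal G$-measurable. Changing variables from $(\xi_{e_2},\xi_{e_1})$ to $\zeta$ shows that $\Q_N$ is the normalization of the measure
\begin{equation}\label{eq:M}
\M_N[F]=\int\nu(\dd\zeta)\,\E_\Q\big[e^{-\theta V}\varphi_+(z_+)\varphi_-(z_-)F(\xi^z)\big],\qquad z_\pm=T+V+\zeta_\pm-G_\pm(p)+S_\pm(1).
\end{equation}
Here $\varphi_+$ and $\varphi_-$ are the exponential densities of rates $\beta$ and $\alpha$, and $\xi^z$ is $\xi$ with $(\xi_{e_2},\xi_{e_1})$ replaced by $(z_+,z_-)$.\footnote{The variable $G_\pm(p)-S_\pm(1)-V$ is a positively homogeneous function of the weights, so it has no nonzero atom. By dominated convergence, \eqref{eq:M} is weakly continuous in $T$. It therefore gives the stated version of the equality conditioning.} In particular,
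\begin{equation}\label{eq:MG}
\M_N(E)\le C\,\Q(E)\qquad\text{for all }E\in\mathcal G.
\end{equation}

Let $\widetilde G_+$, $\widetilde G_-$ and $\widetilde V$ be defined like $G_+(p)$, $G_-(p)$ and $V$, but with paths that start from $(0,k_++1)$ and $(k_-+1,0)$. They do not involve the first $k_\pm$ boundary weights. Given $\zeta$, set
\[
s_\pm=T+\widetilde V+\zeta_\pm-\widetilde G_\pm,\qquad \kappa_\pm=s_\pm/S_\pm(k_\pm).
\]
Let $\mathrm{pin}(\xi,\zeta)$ be $\xi$ with the first $k_\pm$ weights on each axis multiplied by $\kappa_\pm$. If some $s_\pm\le0$, leave $\xi$ unchanged.

\begin{lem}\label{lem:TV}
We have $\Q_N(E)\le CN\,\Q(E)$ for all $E\in\mathcal G$. Moreover, sample $\xi$ from $\Q$ tilted by $e^{-\theta V_\infty}$, and independently sample $\zeta$ from the normalization of $\nu$. Then the total variation distance between the law of $\mathrm{pin}(\xi,\zeta)$ and $\Q_N$ tends to $0$.
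\end{lem}

\begin{proof}
Let $\mathcal E$ be the event that $V\le N^{1/4}$ and that, for both signs, every path to $p$ that leaves the axis at one of its first $k_\pm$ sites has weight less than $G_\pm(p)-N^{1/4}$. Then $\mathcal E\in\mathcal G$, and $\mathcal E$ is overwhelming by Lemmas~\ref{lem:tail} and~\ref{lem:loc}. Each path of an optimal pair for $W(p)$, extended to $p$, is within $V$ of being optimal on its own. So on $\mathcal E$,
\begin{equation}\label{eq:tilde}
G_\pm(p)=S_\pm(k_\pm)+\widetilde G_\pm,\qquad V=\widetilde V.
\end{equation}

Define $\widetilde\M_N$ by \eqref{eq:M}, with the right-hand sides of \eqref{eq:tilde} in place of $G_\pm(p)$ and $V$. It agrees with $\M_N$ on $\mathcal E$, and it also satisfies \eqref{eq:MG}. So the two measures differ by $O(N^{-2})$ in total variation. Under $\widetilde\M_N$, the sums $S_\pm(k_\pm)$ are pinned to $s_\pm$. A sum of independent exponentials of equal rate is independent of the vector of their proportions. Hence, if $f_\pm$ is the Gamma density of $S_\pm(k_\pm)$,
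\[
\widetilde\M_N[F]=\int\nu(\dd\zeta)\,\E_\Q\big[e^{-\theta\widetilde V}f_+(s_+)f_-(s_-)\,F(\mathrm{pin}(\xi,\zeta))\big].
\]
By \eqref{eq:tilde} and \eqref{eq:delta}, for fixed $\zeta$,
\[
s_+=S_+(k_+)-k_+\delta_++O_P(1)=\frac{k_+}\beta+Z_+(k_+)-Z_+(J_+(p))+O_P(N^{2/5})=\frac{k_+}{\beta}+O_P(N^{2/5}).
\]
Since $k_+/\beta^2\sim\sigma_+^2N$, Stirling's formula shows that $Nf_+(s_+)f_-(s_-)$ is uniformly bounded and tends to $(2\pi\sigma_+\sigma_-)^{-1}$ in probability. Also $\widetilde V\to V_\infty$ in probability. By bounded convergence, uniformly over $|F|\le1$,
\[
N\,\M_N[F]=\frac1{2\pi\sigma_+\sigma_-}\int\nu(\dd\zeta)\,\E_\Q\big[e^{-\theta V_\infty}F(\mathrm{pin}(\xi,\zeta))\big]+o(1).
\]
This proves the second assertion. It also shows that the mass of $\M_N$ is of order $1/N$, so the first assertion follows from \eqref{eq:MG}.
\end{proof}

\subsection{The coupling}

From now on, a star marks quantities computed from a sample $\xi^*$ of $\Q_N$, and $\omega=\check X^*$ on $\Lambda$.

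\begin{prop}\label{prop:couple}
For every $\epsilon>0$ there are $K_\epsilon$ and couplings of $\xi^*\sim\Q_N$ with $\xi\sim\Q$ such that, for large $N$ and with probability at least $1-\epsilon$,
\[
|G^*_\pm-\hG_\pm|\le K_\epsilon\ \text{ on }\{0\le v\le p\},\qquad X^*(p)-\LL(p)\le K_\epsilon,\qquad |\xi^*_v-\xi_v|\le\epsilon\ \text{ for }|v|\le1/\epsilon .
\]
The first bound refers to the sites at which the fields are finite.
\end{prop}

\begin{proof}
By martingale convergence, the bounded density $e^{-\theta V_\infty}/\E e^{-\theta V_\infty}$ is within $\epsilon/4$ in $L^1$ of a bounded density that depends only on the weights within some distance $K$ of $p$. Let $\xi'$ be obtained from $\xi$ by resampling these weights under the latter tilt. By Lemma~\ref{lem:TV}, we can arrange that $\xi^*=\mathrm{pin}(\xi',\zeta)$ with probability at least $1-\epsilon/2$. All estimates below are made on this event.

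Every path weight in $\xi'$ differs from that in $\xi$ by at most the sum of the old and new weights near $p$, which is $O_P(1)$. So the numbers $s_\pm$ and $\kappa_\pm$ computed from $\xi'$ satisfy, with the sign omitted,
\[
s=S(k)-k\delta+O_P(1),\qquad \kappa-1=O_P(N^{-1/2}).
\]
The second estimate uses \eqref{eq:delta} and the central limit theorem. For $j\le k$,
\[
S^*(j)-\hS(j)=(\kappa-1)\Big(S(j)-\frac jkS(k)\Big)+\frac jk\big(s-S(k)+k\delta\big).
\]
By Kolmogorov's inequality this is $O_P(1)$ uniformly in $j$. The difference is constant for $j\ge k$. This gives the first bound, and $\kappa\to1$ gives the third.

By Lemma~\ref{lem:TV}, $\xi^*$ satisfies \eqref{eq:tilde} w.h.p. Then \eqref{eq:zeta} gives $X^*(p)-\LL(p)=\widetilde V^*+|\zeta_+-\zeta_-|$. Here $\widetilde V^*$ is the value of $\widetilde V$ for $\xi'$, which is $O_P(1)$. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:couple}]
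Let $\epsilon=\epsilon_N\to0$ in Proposition~\ref{prop:couple}, so slowly that its conclusion holds and $K_\epsilon\le\log N$. Lemma~\ref{lem:tail}, the first assertion of Lemma~\ref{lem:TV} and a union bound give $\max_\Lambda V^*\le C\log N$ w.h.p. By \eqref{eq:min}, $|\LL-H|\le(C+1)\log N$ on $\Lambda$.

The coupling involves only weights at sites $v\le p$. The weights outside $\Lambda$ are unaffected by the conditioning, so we may put $\omega_v=\xi_v$ there. Then $\LL$ and $H$ obey the same recursion outside $\Lambda$, and this recursion does not increase the supremum of their difference.
\end{proof}

We use this coupling in the rest of the paper, unless a fixed $\epsilon$ is specified.

\section{Gaussian fluctuations}\label{sec:gauss}

By \eqref{eq:delta}, uniformly in $t\in[0,1]$,
\[
\hZ_\pm(tJ_\pm(p))=Z_\pm(tJ_\pm(p))-tZ_\pm(J_\pm(p))+O(N^{2/5})\quad\text{on }\mathcal A.
\]
The two walks are independent, so Donsker's theorem gives
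\begin{equation}\label{eq:bridge}
N^{-1/2}\hZ_\pm(tJ_\pm(p))\to\sigma_\pm\BB_\pm(t).
\end{equation}
We express every quantity in Theorem~\ref{thm:gauss} through these two processes, with error $O(N^{2/5})$.

\subsection{The field}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(a) and (b)]
By Theorem~\ref{thm:couple}, we may replace $\LL$ by $H$. Part (b) follows from Lemma~\ref{lem:loc}, property (iii) for $\hZ_\pm$, and \eqref{eq:bridge}.

For (a), assume by symmetry that $y\le x$. Note that $J_+(v)=\max\{\frac{\m y-x}{\m-1},0\}\,J_+(p)+O(1)$. It suffices to show that, uniformly on the compact set,
\begin{equation}\label{eq:claim}
H(v)=\begin{cases}\hG_+(v)+O(N^{2/5})&\text{if }J_+(v)\le J_+(p),\\ T+g(v-p)+O(N^{2/5})&\text{otherwise.}\end{cases}
\end{equation}
Unless $v>p$, this follows from Lemma~\ref{lem:H}(b). So let $v>p$.

Suppose that $J_+(v)\le J_+(p)$. The segment from $(0,J_+(v))$ to $v$ crosses column $p_1$ at height at most $p_2$. Let $u$ be the site nearest to the crossing. Then $J_+(u)=J_+(v)+O(1)$ and $h_+(u)+g(v-u)=h_+(v)+O(1)$. By Lemmas~\ref{lem:loc} and~\ref{lem:H}(a),
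\[
\hG_+(v)\ge H(v)\ge\hG_+(u)+L(u+e_1\to v)\ge\hG_+(v)-O(N^{2/5}).
\]

Suppose that $J_+(v)>J_+(p)$. Then the slope of $v-p$ lies in $[\mu_+,1/\mu_-]$, up to rounding. The lower bound in \eqref{eq:claim} comes from $H(v)\ge T+L(p+e_1\to v)$. By path crossing, $H_+(v)-L(p+e_1\to v)$ is nonincreasing in $v_2$. So it is at most its value at $v'=(v_1,p_2+\lfloor\mu_+(v_1-p_1)\rfloor)$. There, $J_+(v')=J_+(p)+O(1)$, and
\[
H_+(v')\le\hG_+(v')=T+g(v'-p)+O(N^{2/5})=T+L(p+e_1\to v')+O(N^{2/5}).
\]
Hence $H_+(v)\le T+g(v-p)+O(N^{2/5})$. The same argument bounds $H_-(v)$.
\end{proof}

\subsection{The geodesic}

Define the \emph{loss} of a path $u_0,\dots,u_n$ in $\Lambda-\one$ to be
\[
X^*(u_n)-X^*(u_0)-\sum_{i<n}\omega_{u_i+\one}
=\sum_{i<n}\big[X^*(u_{i+1})-\min\{X^*(u_i+e_1),X^*(u_i+e_2)\}\big].
\]
Each step contributes a nonnegative amount. The smallest loss of a path from $u$ to $p-\one$ is
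\begin{equation}\label{eq:R}
R(u)=X^*(p-\one)+\omega_p-X^*(u)-\LL(u+\one\to p).
\end{equation}
Since $X^*(p-\one)+\omega_p\le X^*(p)$, we have $R(0)\le X^*(p)-\LL(p)\le\log N$ w.h.p.

\begin{lem}\label{lem:near}
Fix $u_0\in\N_0^2$. W.h.p., the following holds for every site $u$ on every path from $u_0$ with loss at most $\log N$. With $v=u+\one$ and $t=|v|/|p|$, and for both signs,
\[
v=tp+O(N^{0.52}),\qquad \LL(v)=\lambda_\pm(v)+\hZ_\pm(tJ_\pm(p))+O(N^{2/5}).
\]
\end{lem}

\begin{proof}
The bound on the loss gives $X^*(u)\le X^*(u_0)+\LL(v)+\log N$. W.h.p.\ $X^*(u_0)\le\log N$, and so
\begin{equation}\label{eq:maxmin}
\max_\pm\hG_\pm(u)\le\min_\pm\hG_\pm(v)+O(\log N).
\end{equation}
Put $\mathsf e=N^{1/50}|v|^{1/2}+N^{2/5}$. For small $\eta$ we have $g_\eta\le\lambda_+$. So (i) and (iii) give $\hG_+(v)\le\lambda_+(v)+O(\mathsf e)$ for every $v\in\Lambda$. If $|v|=O(N^{2/5})$, all quantities in the lemma are then $O(N^{2/5})$. We may therefore assume that $|v|$ exceeds a large multiple of $N^{2/5}$.

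By symmetry, let $v$ lie on or below the diagonal. Lemma~\ref{lem:loc} gives $\hG_-(u)=\lambda_-(v)+O(\mathsf e)$; if $u$ is on the horizontal axis, this is just (iii). Then \eqref{eq:maxmin} and \eqref{eq:lam} give $v=tp+O(\mathsf e)$. As $\mathsf e$ is a small fraction of $|v|$, Lemma~\ref{lem:loc} now applies with both signs at $u$ and at $v$, with $h_\pm=\lambda_\pm$. It shows that $\hG_\pm(u)=\hG_\pm(v)+O(N^{2/5})$. By \eqref{eq:maxmin}, $\hG_+(v)$ and $\hG_-(v)$ are both $H(v)+O(N^{2/5})$. Finally, $J_\pm(v)=tJ_\pm(p)+O(N^{0.52})$, and this error changes $\hZ_\pm$ by $O(N^{0.28})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(c)]
The geodesic, shifted by $-\one$, has loss $R(0)$. Lemma~\ref{lem:near} and \eqref{eq:bridge} give the first limit. Subtracting its two versions and using \eqref{eq:lam} gives the second.
\end{proof}

\section{Regions $U_1$ and $U_3$}\label{sec:U13}

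Suppose that a geodesic from $q'$ to $v$ meets $\gamma_q^\rho$ at $w$. By (F3), $L(q'\to v)\le\Bu^\rho(q',w)+L(w\to v)$ and $L(q\to v)\ge\Bu^\rho(q,w)+L(w\to v)$. Hence
\begin{equation}\label{eq:cross}
L(q'\to v)-L(q\to v)\le\Bu^\rho(q',q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kpz}(a)]
By symmetry, let $K_3\subset U_3^<$. Then $H=\hG_+$ on $K_3$ by Lemma~\ref{lem:H}(b). Choose $\rho<\beta$ so close to $\beta$ that $K_3$ lies strictly below the ray of direction $d_\rho$. W.h.p., $\gamma^\rho_\one$ passes above every site $v$ in $K_3$, and so it meets every path from $(1,j)$ to $v$. By \eqref{eq:var} and \eqref{eq:cross},
\[
\hS_+(1)\le\hG_+(v)-L(v)\le\sup_{j\ge1}\big\{S_+(j)+|\delta_+|j-\Bu^\rho(\one,(1,j))\big\}.
\]
The two random walks on the right have drifts $1/\beta<1/\rho$, and $\delta_+\to0$ in probability. By the strong law, applied to each walk separately, the supremum is $O_P(1)$. Thus $H-L=O_P(1)$ uniformly on $K_3$.

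Next let $K$ be a compact subset of $\{x>1,\ y-1>(x-1)/\m\}$, and put $q=p+e_1$. Choose $\rho>\beta$ so close to $\beta$ that $K$ lies strictly above the ray from $p$ of direction $d_\rho$. W.h.p., $\gamma_q^\rho$ passes below every site $v$ in $K$, and so it meets every path from $q-je_2$ to $v$. By Lemma~\ref{lem:H}(c) and \eqref{eq:cross}, uniformly on $K$,
\begin{equation}\label{eq:fan}
0\le H_+(v)-T-L(p+e_1\to v)\le\max_{0\le j<p_2}\big\{\Bu^\rho(q-je_2,q)-\Sigma_j+|\delta_+|j\big\}=O_P(1),
\end{equation}
because now $1/\rho<1/\beta$. On $K_1$, both \eqref{eq:fan} and its version for $H_-$ apply. Since $\max_iL(p+e_i\to v)=L(p\to v)-\xi_p$, we get $H(v)=T+L(p\to v)+O_P(1)$ uniformly on $K_1$. Theorem~\ref{thm:couple} completes the proof.
\end{proof}

Theorem~\ref{thm:couple} also gives $\LL(p)=T+O(\log N)$ w.h.p. The first and last rows of Theorem~\ref{thm:kpz}(b) therefore follow from part (a) and (F4).

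\section{Region $U_2$ and its boundaries}\label{sec:U2}

We prove the three remaining rows of Theorem~\ref{thm:kpz}(b). In each of them $\rho=\beta$, and we may replace $\LL$ by $H$. Write $v=q+P_\beta(s,t)$ for one of finitely many pairs $(s,t)$. Note that $J_+(v)=J_+(q)+O(N^{2/3})$.

\subsection{Boundary between $U_2$ and $U_3$}

Here $q=0$, and $H(v)=\hG_+(v)$ by Lemma~\ref{lem:H}(b). By Lemma~\ref{lem:loc}, the geodesics for $G_+(v)$ and $\hG_+(v)$ leave the axis below $N^{3/4}$. Hence
\[
|H(v)-G_+(v)|\le|\delta_+|N^{3/4}=O(N^{0.27}).
\]
Since $G_+=\bar G^\uparrow$, Lemma~\ref{lem:stat} gives the limit $\fh_{(-\infty,0]}$.

\subsection{Region $U_2$}

The sites $q$ and $v$ lie in a compact subset of $U_2^<$, where $H=\hG_+$. The geodesics to $q$ and $v$, with and without hats, leave the axis within $N^{3/4}$ of $J_+(q)$. On this window, $\hS_+-S_+$ varies by $O(N^{0.27})$. Together with \eqref{eq:bar}, this gives w.h.p.
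\[
H(v)-H(q)=\bar G(v)-\bar G(q)+O(N^{0.27}).
\]
Stationarity and Lemma~\ref{lem:stat} give the limit $\max\{\fh_{(-\infty,0]},\fh_{[0,\infty)}\}=\fh_\R$.

\subsection{Boundary between $U_1$ and $U_2$}

Here $q=p$. By Lemma~\ref{lem:loc} and property (ii),
\[
H_+(v)\ge\hG_+(p)+L(p+e_1\to v)\ge\hG_+(v)-O(N^{2/5}).
\]
So by Lemma~\ref{lem:loc}, an optimal path for $H_+(v)$ leaves the axis above $k_+$. The same is true for the analogue of $H_+(v)$ without hats. On such paths, the two weights differ by the constant $k_+\delta_+=G_+(p)-T$. Decomposing the paths at row $p_2$, we obtain
\[
H_+(v)-T=\max_{p_1<i\le v_1}\{G_+(i,p_2)-G_+(p)+L((i,p_2+1)\to v)\}.
\]
Replace $G_+$ by $\bar G$ on the right. By (F2), the result is a copy of $\bar G^\rightarrow(P_\beta(s,t))$, built from the weights above row $p_2$. Its maximizer is $i=p_1+O_P(N^{2/3})$ by Lemma~\ref{lem:stat}. By \eqref{eq:bar}, $\bar G=G_+$ at $p$ and at the maximizer w.h.p., while $\bar G\ge G_+$ everywhere. So w.h.p.\ the replacement changes nothing.

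The version of \eqref{eq:fan} for $H_-$ applies at $v$, and it gives $H_-(v)-T=L(p+e_2\to v)+O_P(1)$. By the joint convergence in Lemma~\ref{lem:stat}, the rescaled limit of $H-T=\max\{H_+,H_-\}-T$ is $\max\{\fh_{[0,\infty)},\fh_{\{0\}}\}=\fh_{[0,\infty)}$. This completes the proof of Theorem~\ref{thm:kpz}.

\section{Near the conditioning point}\label{sec:local}

Call a path \emph{greedy} if it always steps to the successor with the smaller value of $X^*$, taking the step $e_1$ in case of a tie. Greedy paths have zero loss, and they coincide once they meet. Let $\phi=(\phi_n)$ be the greedy path from $0$. It is the competition interface of \cite{FP}, and it satisfies
\begin{equation}\label{eq:cif}
\Delta^*(\phi_n+e_2)\ge0\ge\Delta^*(\phi_n+e_1).
\end{equation}
Indeed, this is clear for $n=0$. Suppose that it holds for $n$ and that $\phi_{n+1}=\phi_n+e_1$. Then $X^*(\phi_n+\one)=G^*_+(\phi_n+e_2)+\xi^*_{\phi_n+\one}$, so $\Delta^*(\phi_n+\one)\ge0$. Monotonicity gives $\Delta^*(\phi_n+2e_1)\le0$. The other step is symmetric.

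\begin{lem}\label{lem:meet}
Fix $u_0\in\N_0^2$ and $0<t_1<t_2<1$. W.h.p., every path from $u_0$ with loss at most $\log N$ that reaches the level $|u|\ge t_2|p|$ meets $\phi$ at a site $u$ with $t_1|p|\le|u|\le t_2|p|$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:near}, both the path and $\phi$ stay within $O(N^{0.52})$ of the diagonal. In particular, $\phi$ reaches the level $t_2|p|$ inside $\Lambda-\one$. By Lemma~\ref{lem:loc} and Proposition~\ref{prop:couple}, $X^*$ increases along the path by $(t_2-t_1)\ell N+o(N)$ between the two levels. Since the loss is small, so does the sum of the weights $\omega_{u+\one}$.

Suppose that the path avoids $\phi$ between the levels. Then it stays on one side of $\phi$, say the upper left. By \eqref{eq:cif} and the monotonicity of $\Delta^*$, we have $X^*=G_+^*$ at $u$, $u+e_1$ and $u+e_2$, for each site $u$ of this portion. So the weights that it collects are dual weights of $G^*_+$.

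The dual weights of $G_+$ near this part of the diagonal are $\mathcal G$-measurable. Under $\Q$, by \eqref{eq:bar} and (F2), they agree with independent rate-one exponentials with overwhelming probability. By (F1), again with overwhelming probability, no path within $O(N^{0.52})$ of the diagonal collects more than $(t_2-t_1)g(a,b)N+o(N)$ from them between the two levels. By Lemma~\ref{lem:TV}, this also holds w.h.p.\ under $\Q_N$. It contradicts $\ell>g(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $u\in\N_0^2$. We first show that $R(u)=R(0)$ w.h.p. By Lemmas~\ref{lem:near} and~\ref{lem:meet}, the greedy path from $u$ merges with $\phi$ before level $|p|/2$, and an optimal path from $0$ to $p-\one$ meets $\phi$ at a site $w$ beyond that level. Hence $R(u)\le R(w)\le R(0)\le\log N$. Lemma~\ref{lem:meet} then applies to an optimal path from $u$, which therefore meets $\phi$ at some site $w'$. This gives $R(0)\le R(w')\le R(u)$.

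By \eqref{eq:R}, we conclude that w.h.p.
\[
\LL(\one\to p)-\LL(u+\one\to p)=X^*(u).
\]
By Proposition~\ref{prop:couple}, $X^*(u)-X(u)\to0$ in probability. The law $\PP_N$ on $\Lambda$ is invariant under the rotation $v\mapsto p+\one-v$, which turns the left-hand side into $\LL(p)-\LL(p-u)$. This proves the joint convergence at sites $v\le0$.

For other $v$, decompose a path to $p+v$ according to the edge by which it leaves $\Lambda$. The weights outside $\Lambda$ are independent of those inside. So the maximum over edges at bounded distance from $p$ converges to the corresponding maximum in the definition of $\mathcal U$, jointly with the field inside. It remains to show that the distance from $p$ to the optimal edge is tight.

Use the coupling of Proposition~\ref{prop:couple} with a fixed $\epsilon$. We have $\LL(p)\ge T$, and $\LL\le G_+^*$ by \eqref{eq:min}. Lemma~\ref{lem:H}(c) then gives, with probability at least $1-2\epsilon$,
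\[
\LL(p)-\LL(p-je_2)\ge\Sigma_j-|\delta_+|j-K_\epsilon\qquad\text{for }0\le j<p_2 .
\]
The walk $\Sigma_j$ has drift $1/\beta>1$. On the other hand, the law of $(L(p+e_1-je_2\to p+v))_j$ does not depend on $N$. By (F1) and enlargement of thin rectangles, this sequence is at most $j+o(j)$ almost surely. So the optimal $j$ on the right side of $\Lambda$ is tight. The top side is symmetric. The same comparison of drifts shows that the supremum defining $\mathcal U(v)$ is attained, and the theorem follows.
\end{proof}

\end{document}
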